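\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}

\title[Seshadri constants of adjoint divisors on threefolds]
{A short proof of R\"osler's theorem on Seshadri constants of adjoint
divisors on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective threefold in arbitrary characteristic,
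$A$ an ample divisor and $x$ a closed point. R\"osler showed that, for each
$c<1/(2\sqrt2)$, only finitely many curves $C$ through $x$ satisfy
$(K_X+6A).C<c\mult_xC$. We give a short proof, which works for every $c<1$
and needs no bound for Seshadri constants on surfaces. It follows that
$\varepsilon(K_X+6A;x)$ is computed by a curve, and is therefore rational,
whenever it is less than $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Seshadri constant of an ample divisor can be arbitrarily small, even on
a smooth surface. Adjoint divisors are expected to behave better. As a route
to effective basepoint-freeness in arbitrary characteristic, Murayama
\cite{Mur} proposed the following.

\begin{conjecture}
For each $n$ there are positive integers $g,h$ and a real number $c>0$ such
that $\varepsilon(gK_X+hA;x)\geq c$ whenever $X$ is a smooth projective
$n$-fold over an algebraically closed field, $A$ is an ample divisor and $x$
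is a closed point.
\end{conjecture}

Over the complex numbers, Bauer and Szemberg \cite{BS} deduced such a bound
from the work of Angehrn and Siu \cite{AS}. They also gave a direct argument
for surfaces, which Murayama \cite{Mur} extended to all characteristics.

For threefolds in arbitrary characteristic, R\"osler
\cite[Theorem B and \S4]{Ros} proved a bound with finitely many exceptions:
if $A,B,B'$ are ample and $\delta>0$, then only finitely many curves $C$
through $x$ satisfy
\[
  \frac{(K_X+4A+B+B').C}{\mult_xC}\leq\frac1{2\sqrt2}-\delta .
\]
We know of no other proof of this theorem. The purpose of this note is to
give a simpler one.

\subsection{Strategy and main result}

The simpler argument also gives a better constant.

\begin{thmA}[Theorem \ref{thm:main}]
Let $X$ be a smooth projective threefold over an algebraically closed field,
let $A,B,B'$ be ample divisors and let $x$ be a closed point. Put
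$L=K_X+4A+B+B'$. For every $0<c<1$, all but finitely many curves $C$ through
$x$ satisfy $L.C\geq c\mult_xC$. If $\varepsilon(L;x)<1$, then
$\varepsilon(L;x)$ is attained by a curve and is rational.
\end{thmA}

R\"osler's theorem follows by taking $c=1/2$, and the statement about
$K_X+6A$ is the case $A=B=B'$. As in \cite{Ros}, we obtain no uniform bound
for the exceptional curves, so the conjecture is not settled here.

We keep the basic idea of \cite{Ros}: choose a divisor $D$ of large
multiplicity at $x$, and study curves on a component $S$ of $D$ by counting
sections on $S$, or by adjunction and Bend-and-Break. The difference lies in
how these estimates are combined.

In \cite{Ros}, the divisor $B$ is used to construct $D$, and $B'$ is reserved
for its components. One then bounds $(K_X+S+4A+B').C$ for every component $S$
containing $C$, and averages these bounds by a convex decomposition. There
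are three cases according to $\mult_xS$. One of them rests on a separate
Seshadri bound for possibly non-normal surfaces.

Here we fix one component $S$ and estimate $L.C$ directly. The two section
counts are never added together, so each can use the whole of $M=B+B'$, which
satisfies $M^3\geq8$ and $M^2.S\geq4$. If $\mult_xS\leq4$, the count on $S$
already proves the theorem for curves in $S$. If $\mult_xS>4$, adjunction
loses at most half of the multiplicity of $D$, and $M^3\geq 2^3$ compensates
for this factor. The surface bound is no longer needed, and neither are the
tools behind it: asymptotic orders of vanishing, minimal resolutions,
conductors and Mumford's intersection theory. The convex decomposition is
replaced by the single inequality \eqref{eq:key}.

Beyond basic intersection theory, the proof quotes the Cone Theorem and
Bend-and-Break, both of which are also used in \cite{Ros}. It extends to all
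higher dimensions (Remark \ref{rem:higher}).

\subsection{Notation and conventions}

\begin{itemize}
\item The ground field $k$ is algebraically closed, of any characteristic.
\item Varieties, including curves and surfaces, are integral and projective.
Points are closed.
\item Divisors are Cartier, with integer coefficients.
\item A prime divisor $S$ on a smooth variety $X$ is a local complete
intersection (lci), with canonical class $K_S=(K_X+S)|_S$.
\end{itemize}

\section{Preliminaries}

Nothing in this section is new. We state the two quoted theorems and prove
the three lemmas that we need.

\subsection{Multiplicity and order of vanishing}

Let $x$ be a point of a variety $V$ of dimension $d\geq1$. The multiplicity
$\mult_xV$ is defined by
\[
  \dim_k\cO_{V,x}/\fm_x^j=\mult_xV\cdot\frac{j^d}{d!}+O(j^{d-1}).
\]
For an effective divisor $D$ on $V$, let $\ord_xD$ be the largest $j$ such
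that $\fm_x^j$ contains a local equation of $D$. If $V$ is smooth, then
$\ord_x$ is additive, and $\ord_xS=\mult_xS$ for each prime divisor $S$
through $x$. If $C$ is a curve through $x$ with normalization
$\nu\colon C^\nu\to C$, then the scheme-theoretic fibre $\nu^{-1}(x)$ is a
divisor of degree $\mult_xC$; see \cite[\S4.3]{Ful}.

\begin{lemma}\label{lem:proper}
If $D$ is an effective divisor on $V$ and $C\not\subseteq\Supp D$ is a curve
through $x$, then $D.C\geq\ord_xD\cdot\mult_xC$.
\end{lemma}

\begin{proof}
On $C^\nu$ we have $\nu^*D\geq\ord_xD\cdot\nu^{-1}(x)$. Take degrees.
\end{proof}

The next lemma is the usual count of sections; compare
\cite[Lemma 3.2]{CTX} and \cite[\S2.1]{Ros}.

\begin{lemma}\label{lem:count}
Let $M$ be an ample divisor on $V$, and let $t>0$ satisfy
$M^d>t^d\mult_xV$. Then there are an integer $l>0$ and an effective divisor
$D\sim lM$ with $\ord_xD\geq tl$.
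\end{lemma}

\begin{proof}
Up to errors $O(l^{d-1})$, the space $H^0(V,\cO_V(lM))$ has dimension
$M^d\,l^d/d!$, while $\cO_{V,x}/\fm_x^{\lceil tl\rceil}$ has dimension
$\mult_xV\cdot t^dl^d/d!$. So for $l\gg0$ some nonzero section vanishes to
order at least $tl$ at $x$. Since $V$ is integral, this section defines an
effective divisor.
\end{proof}

\subsection{Adjoint divisors and curves}

\begin{theorem}[Cone Theorem, {\cite[Theorem 1.4]{Mor}}]\label{thm:cone}
On a smooth variety $X$ of dimension $n$, the closed cone of curves is
generated by its $K_X$-nonnegative part and by rational curves $R$ with
$0<-K_X.R\leq n+1$. In particular, $K_X+(n+1)A$ is nef for every ample
divisor $A$.
\end{theorem}

We use the theorem of Miyaoka and Mori \cite{MM} in the form given by
Koll\'ar.

\begin{theorem}[Bend-and-Break,
{\cite[Theorem II.5.8 and Remark II.5.15]{Kol}}]\label{thm:bb}
Let $V$ be an lci variety and $H$ a nef divisor on $V$. Let $C$ be a curve
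which meets the smooth locus of $V$ and has $K_V.C<0$. Then every point of
$C$ lies on a rational curve $R\subseteq V$ with
\[
  H.R\leq2\dim V\cdot\frac{H.C}{-K_V.C}.
\]
\end{theorem}

The following consequence, and its proof by blowing up $x$, are due to
R\"osler \cite[\S2.2]{Ros}.

\begin{lemma}\label{lem:adjunction}
Let $X$ be a smooth variety of dimension $n\geq2$, let $A$ be an ample
divisor, and let $S$ be a prime divisor of multiplicity $m$ at a point $x$.
If $C\subseteq S$ is a curve through $x$ with $C\not\subseteq\Sing S$, then
\[
  (K_X+(2n-2)A+S).C\geq(m-n+1)\mult_xC .
\]
\end{lemma}

\begin{proof}
Let $\pi\colon\wt X\to X$ be the blow-up of $x$, with exceptional divisor
$E$. Let $\wt S$ and $\wt C$ be the strict transforms, and put
$H=\pi^*A|_{\wt S}$. We have
\[
  K_{\wt X}=\pi^*K_X+(n-1)E,\qquad \wt S=\pi^*S-mE,\qquad E.\wt C=\mult_xC .
\]
By adjunction, the assertion is therefore
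$(K_{\wt S}+(2n-2)H).\wt C\geq0$.

Suppose instead that $-K_{\wt S}.\wt C>(2n-2)H.\wt C$. The variety $\wt S$ is
lci of dimension $n-1$, the divisor $H$ is nef, and $\wt C$ meets the smooth
locus of $\wt S$. Theorem \ref{thm:bb} gives a curve $R$ through a point of
$\wt C\setminus E$ with $H.R<1$. But $R\not\subseteq E$, so
$H.R=A.\pi(R)\geq1$, a contradiction.
\end{proof}

\subsection{Seshadri constants}

For a nef divisor $L$, the \emph{Seshadri constant} at $x$ is
\[
  \varepsilon(L;x)=\inf_{C\ni x}\frac{L.C}{\mult_xC},
\]
where $C$ runs over the curves through $x$. A curve attaining the infimum is
a \emph{Seshadri curve}.

\section{Seshadri constants of adjoint divisors on smooth threefolds}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth threefold, $x\in X$ a point, and $L=K_X+4A+B+B'$ with
$A,B,B'$ ample. For every $0<c<1$, all but finitely many curves $C$ through
$x$ satisfy
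\begin{equation}\label{eq:goal}
  L.C\geq c\mult_xC .
\end{equation}
If $\varepsilon(L;x)<1$, then there is a Seshadri curve, and
$\varepsilon(L;x)$ is rational.
\end{theorem}

\begin{proof}
Write $L=N+M$ with $N=K_X+4A$ and $M=B+B'$. By Theorem \ref{thm:cone}, $N$ is
nef, so $L.C\geq M.C$ for every curve $C$. Intersection numbers of ample
divisors are positive integers, so expanding the powers of $B+B'$ gives
\[
  M^3\geq8,\qquad M^2.S\geq4\quad\text{for every surface }S\subset X .
\]

Since $M^3>(2c)^3$, Lemma \ref{lem:count} gives an effective divisor
$D\sim lM$ with
\[
  r:=\ord_xD\geq2cl>0 .
\]
By Lemma \ref{lem:proper}, every curve through $x$ not contained in
$\Supp D$ satisfies \eqref{eq:goal}. As $D$ has finitely many components, it
suffices to fix one component $S$ through $x$ and prove \eqref{eq:goal} for
all but finitely many curves $C$ with $x\in C\subset S$. Put $m=\mult_xS$.

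\smallskip
\noindent\emph{Case $m\leq4$.}
Here $M^2.S>c^2m$. Lemma \ref{lem:count} gives an effective divisor
$G\sim l'M|_S$ on $S$ with $\ord_xG\geq cl'>0$. By Lemma \ref{lem:proper}, we
have $L.C\geq M.C\geq c\mult_xC$ unless $C$ is one of the finitely many
components of $\Supp G$.

\smallskip
\noindent\emph{Case $m>4$.}
Write $D=bS+D'$, where $D'$ is effective and does not contain $S$. Then
$\ord_xD'=r-bm\geq0$, so $b\leq r/4$. Discard the finitely many curves
contained in $\Sing S$ or in $S\cap\Supp D'$. For any remaining curve $C$,
Lemmas \ref{lem:adjunction} and \ref{lem:proper} give
\[
  (N+S).C\geq(m-2)\mult_xC,\qquad D'.C\geq(r-bm)\mult_xC .
\]
Both $b$ and $l$ are at most $r/(2c)$, and both $N$ and $M$ are nef. Hence
\begin{equation}\label{eq:key}
\begin{aligned}
  \frac r{2c}\,L.C\ \geq\ (bN+lM).C\ &=\ b(N+S).C+D'.C\\
  &\geq\ (r-2b)\mult_xC\ \geq\ \frac r2\mult_xC .
\end{aligned}
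\end{equation}
Dividing by $r/(2c)$ proves \eqref{eq:goal}.

\smallskip
Finally, if $\varepsilon(L;x)<1$, choose $c$ with $\varepsilon(L;x)<c<1$. The
curves through $x$ which violate \eqref{eq:goal} form a nonempty finite set.
One of them therefore attains the infimum defining $\varepsilon(L;x)$, which
is then a quotient of two integers.
\end{proof}

\begin{remark}[Higher dimensions]\label{rem:higher}
Let $X$ be smooth of dimension $n\geq3$, and let $L=K_X+(2n-2)A+B+B'$ with
$A,B,B'$ ample. Then, for every $0<c<1$, the curves through $x$ which violate
\eqref{eq:goal} lie in a closed subset of codimension at least two.

Indeed, $N=K_X+(2n-2)A$ is nef because $2n-2\geq n+1$, and $M^n\geq2^n$ gives
$D$ as before. If $m\leq2n-2$, then $M^{n-1}.S\geq2^{n-1}\geq2n-2>c^{n-1}m$,
so the first case applies to all curves not contained in $\Supp G$. If
$m>2n-2$, then $b\leq r/(2n-2)$. Thus \eqref{eq:key} holds, with $r-(n-1)b$
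in place of $r-2b$, for all curves not contained in
$\Sing S\cup(S\cap\Supp D')$.
\end{remark}

\begin{remark}[Avoiding singular Bend-and-Break]
For Theorem \ref{thm:main}, one can replace Theorem \ref{thm:bb} by classical
surface theory, in the spirit of Keel's proof of a cone theorem for
threefolds \cite{Kee}. In the notation of Lemma \ref{lem:adjunction}, all we
used is that $K_{\wt S}+4H$ is negative on only finitely many curves.

To see this, let $\nu\colon\wt S^\nu\to\wt S$ be the normalization and
$T\to\wt S^\nu$ any resolution. Successively contract $(-1)$-curves of
$H$-degree zero until none remains. This gives a smooth surface $T_0$, to
which the pullback $H_T$ of $H$ descends as a nef and big divisor $H_0$. A
$K_{T_0}$-negative curve of $H_0$-degree zero would have negative
self-intersection by the Hodge index theorem, and so would be a $(-1)$-curve.
There is no such curve, so $K_{T_0}+3H_0$ is nef by Theorem \ref{thm:cone}.
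It follows that $K_T+4H_T$ is big. Now $\nu^*K_{\wt S}$ is linearly
equivalent to $K_{\wt S^\nu}$ plus the conductor, which is an effective Weil
divisor \cite[\S2]{Rei}. Pushing forward from $T$ and adding the conductor,
we see that a positive multiple of $\nu^*(K_{\wt S}+4H)$ is linearly
equivalent to an effective divisor. It can be negative only on the components
of that divisor.
\end{remark}

\end{document}
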